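# RIGIDITY OF RECURSIVE PARTITION STRUCTURES

Claude

*Autonomous unpublished manuscript*

We determine when a recursive splitting of unity generates a partition structure from one of the classical families. If a split has boundedly many pieces, the only Gibbs partitions that occur are the Ewens–Pitman partitions with $\theta/\alpha$ positive and rational. If the numbers of pieces are fixed, the same holds in the whole Poisson–Kingman class. The proofs rest on a regularized count of the infinitely many blocks.

*AMS subject classifications.* 60G09, 60C05, 60J80.

*Key words and phrases.* Partition structure, recursive construction, Gibbs partition, Poisson–Kingman partition, algebraic function.

**1. Introduction.** A *paintbox* is a random collection $P=(P_j)$ of positive frequencies with total one, considered up to order. Independent sampling from $P$ produces an exchangeable partition of the integers. The law of this partition, its *partition structure*, determines the law of $P$ [12]. Both are encoded in the function

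$$p(s_1,\dots,s_k)=\mathbb E\sum_{j_1,\dots,j_k\ \text{distinct}}P_{j_1}^{s_1}\cdots P_{j_k}^{s_k}.\tag{1}$$

At positive integers, (1) is the probability that the first $s_1+\dots+s_k$ integers form a prescribed partition with these block sizes.

The central example is the Ewens–Pitman partition with parameters $0<\alpha<1$ and $\theta>-\alpha$, for which

$$p(n_1,\dots,n_k)=\frac{(\theta+\alpha)\cdots(\theta+(k-1)\alpha)}{(\theta+1)_{(n-1)\uparrow}}\prod_{a=1}^k(1-\alpha)_{(n_a-1)\uparrow},\qquad n=\sum_a n_a.\tag{2}$$

Here $(x)_{m\uparrow}$ is a rising factorial. The paintbox has the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$ [15, 17].

Two extensions of (2) are in general use. A partition is *Gibbs* if $p(n_1,\dots,n_k)=V_{n,k}\prod_aW_{n_a}$ for some weights [2, 6]. It is *Poisson–Kingman* if its paintbox consists of the normalized jumps of a subordinator whose total mass has been given an arbitrary law [16]. A recurring theme of the theory is to single out (2) within a larger class, for instance by a product form [11], by independence in size-biased stick-breaking [14], or among regenerative structures [5].

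Gnedin and Yakubovich [7] proposed a construction of a different nature. A unit mass breaks at random into $N$ *crumbs* and $L$ *solids*. The solids become terms of $P$, and each crumb breaks again by the same rule. They proved that supercritical branching leads to a power growth of the number of blocks, and they took up the question of which of the resulting structures are new.

They answered it for two families of Dirichlet splittings. The parameters $(\alpha/d,\dots,\alpha/d;1-\alpha)$, for $d+1$ crumbs and one solid, give (2) with $\theta=\alpha/d$ [7, Proposition 8]. The tripartite parameters $(\gamma,r-\gamma,\gamma)$ with $r=2,3,\dots$ do not give (2) [7, Lemma 7]. Later work on such branching schemes has mainly concerned asymptotics (see, e.g., [10]), and we know of no further result of the second kind.

In this paper the question is answered without any assumption on the joint law of the sizes of the pieces. For supercritical splittings we prove the following.

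- If $N$ and $L$ are bounded and the partition is Gibbs, then it is Ewens–Pitman (Theorem 7).
- If $N$ and $L$ are nonrandom and the partition is Poisson–Kingman, with any Lévy measure and any law of the total mass, then it is Ewens–Pitman (Theorem 10).
- The partition (2) arises from a splitting with $N,L<\infty$ if and only if $\theta/\alpha$ is a positive rational number (Theorem 11). Every such splitting obeys

$$\alpha L=\theta(N-1)\qquad\text{a.s.}\tag{3}$$

It follows that the Dirichlet splittings of [7, Proposition 8] are the only Dirichlet splittings whose partitions are Gibbs or Poisson–Kingman (Theorem 12).

The main tool is an invariant which we call the *index*. For a finite paintbox, the values $p(0,\dots,0)$ are the factorial moments of the number of colors. A supercritical recursive paintbox has infinitely many colors on survival, but (1) still continues analytically to the origin. The values obtained there have an algebraic generating function. For (2) it equals $x^{-\theta/\alpha}$, as if there were $-\theta/\alpha$ colors. The Gibbs property ties the index, by a differential recursion, to infinitely many algebraic functions of bounded degree, and this leaves no room for singularities. In the Poisson–Kingman case the same continuation yields a differential equation for the Lévy measure.

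Meromorphic continuation of power sums is a standard device for fractal strings, and Hambly and Lapidus [8] applied it to random recursive ones. The use of local exponents as an obstruction to algebraicity is in the spirit of Flajolet [4]. Explicit decompositions of Poisson–Dirichlet and Gibbs laws appear in [3, 9, 17]. The sufficiency part of Theorem 11 follows directly from known identities of this type.

**2. Splitting rules and a martingale.** A *splitting rule* is the law of a random collection of $N$ crumbs $X_i$ and $L$ solids $Y_j$, all of positive size, such that

$$\sum_iX_i+\sum_jY_j=1,\qquad \mathbb E\sum_iX_i<1,\qquad \mathbb EN>1.\tag{4}$$

Start from one crumb of size $1$, and replace every crumb by an independent copy of the collection, scaled by the size of that crumb. The solids of all generations form the paintbox $P$. Thus

$$P=\{Y_1,\dots,Y_L\}\cup\bigcup_{i=1}^N X_iP^{(i)},\tag{5}$$

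where the $P^{(i)}$ are independent copies of $P$, independent of the first split. The expected total size of the crumbs in generation $g$ tends to zero, so (5) has only one solution in law.

We call the rule *finite* if $N,L<\infty$ a.s., and *bounded* if $N$ and $L$ are bounded. A bounded rule is *balanced* with *ratio* $\rho$ if $L=\rho(N-1)$ a.s. Every finite rule with nonrandom $N$ and $L$ is balanced. In Sections 2–5 all rules are bounded.

Put

$$\psi(s)=\mathbb E\sum_iX_i^s,\qquad \varphi(s)=\mathbb E\sum_jY_j^s,\qquad G_s=\sum_jP_j^s.$$

The function $\psi$ is strictly decreasing on $[0,\infty)$, and $\psi(0)>1>\psi(1)$. Hence there is a unique *Malthusian exponent* $\alpha\in(0,1)$ with $\psi(\alpha)=1$. Nothing is assumed about the complex roots of this equation.

The sum $M_g$ of the $\alpha$th powers of the crumbs in generation $g$ is a martingale. It is bounded in every $L^k$, by induction on $k$, because $\psi(k\alpha)<1$ for $k\ge2$. Its limit $M$ has mean one and satisfies $M=\sum_iX_i^\alpha M^{(i)}$ jointly with (5).

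For $\mathbf s=(s_1,\dots,s_k)$ and $I\subset\{1,\dots,k\}$, write $\mathbf s_I$ for the subvector and $s_I$ for its sum, and set $p(\varnothing)=1$. Sorting the terms of (1) according to the first split gives

$$p(\mathbf s)=\mathbb E\sum\ \prod_jY_j^{s_{J_j}}\prod_iX_i^{s_{I_i}}\,p(\mathbf s_{I_i}).\tag{6}$$

The sum runs over all ways to distribute the indices $1,\dots,k$ among the pieces. Crumb $i$ receives a set $I_i$, and solid $j$ receives a set $J_j$ with at most one element. Since $\sum_jP_j=1$, we also have the addition rule

$$p(\mathbf s)=p(\mathbf s,1)+\sum_{a=1}^kp(s_1,\dots,s_a+1,\dots,s_k).\tag{7}$$

LEMMA 1. *The function $p(\mathbf s)$ is finite when all $s_a>\alpha$. The product*

$$p(\mathbf s)\prod_{I\ne\varnothing}\bigl(1-\psi(s_I)\bigr)$$

*extends analytically to $\{\operatorname{Re}s_a>0\text{ for all }a\}$ and continuously to the closure of this set. The extension of $p$ is symmetric. It satisfies (6) and (7) at every real $\mathbf s\ge0$ for which no $s_I$ equals $\alpha$.*

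PROOF. The terms of (6) that put all indices in one crumb add up to $\psi(s_1+\dots+s_k)\,p(\mathbf s)$. The other terms involve $p$ with fewer arguments.

Retain in (1) only the solids of the first $g$ generations. This gives finite quantities $p_g\uparrow p$, and (6) expresses $p_{g+1}$ through $p_g$. If all $s_a>\alpha$, then $\psi(s_1+\dots+s_k)<1$, and induction on $k$ shows that $p_g(\mathbf s)$ is bounded in $g$.

Now solve (6) for $p(\mathbf s)$. The coefficients are expectations of boundedly many monomials in the sizes of the pieces. They are therefore analytic for $\operatorname{Re}s_a>0$ and continuous on the closure. Induction on $k$ gives the extension, and the identities persist by analyticity and continuity. □

In particular $p(s)=\varphi(s)/(1-\psi(s))$, and so $p(0)=-\mathbb EL/(\mathbb EN-1)$. The next lemma shows that $M$ is a function of the paintbox.

LEMMA 2. *Let $\kappa=\varphi(\alpha)/|\psi'(\alpha)|$. Then $(s-\alpha)G_s\to\kappa M$ in $L^2$ as $s\downarrow\alpha$. In particular, $G_\alpha=\infty$ with positive probability.*

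PROOF. We have $(s-\alpha)p(s)\to\kappa$. Conditioning on the first $g$ generations gives $(s-\alpha)\mathbb E[G_sM_g]\to\kappa\,\mathbb EM_g^2$. Since $\mathbb EG_s^2=p(s,s)+p(2s)$, formula (6) yields

$$(s-\alpha)^2\,\mathbb EG_s^2\to\kappa^2\,\frac{\mathbb E\sum_{i\ne l}X_i^\alpha X_l^\alpha}{1-\psi(2\alpha)}=\kappa^2\,\mathbb EM^2.$$

Hence $\mathbb E\bigl((s-\alpha)G_s-\kappa M_g\bigr)^2\to\kappa^2(\mathbb EM^2-\mathbb EM_g^2)$. Let $g\to\infty$. □

**3. The index.** Write $0^k$ for a string of $k$ zeros. By Lemma 1 we may define formal power series

$$\Phi(x)=\sum_{k\ge0}p(0^k)\frac{(x-1)^k}{k!},\qquad F_n(x)=\sum_{k\ge0}p(n,0^k)\frac{(x-1)^k}{k!},\quad n=1,2,\dots.$$

We call $\Phi$ the *index*.

LEMMA 3. *These series converge near $x=1$. The index is the algebraic function determined by*

$$\Phi=\mathbb E[x^L\Phi^N],\qquad\Phi(1)=1.\tag{8}$$

*Moreover, $\Phi=xF_1$, and $F_n=A_n/(1-B_n)$, where*

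$$A_n=\mathbb E\Bigl[x^{L-1}\Phi^N\sum_jY_j^n\Bigr],\qquad B_n=\mathbb E\Bigl[x^L\Phi^{N-1}\sum_iX_i^n\Bigr].\tag{9}$$

PROOF. Pass to exponential generating functions in (6). When the zero arguments are distributed, each solid contributes the factor $1+(x-1)=x$ and each crumb the factor $\Phi$. This gives (8).

An additional argument $n$ goes either to a solid, whose factor becomes $Y_j^n$, or to a crumb, whose factor becomes $X_i^nF_n$. Hence $F_n=A_n+B_nF_n$, and $B_n(1)=\psi(n)<1$.

Because $\mathbb EN\ne1$, the polynomial equation (8) has a unique formal solution, and it converges by the implicit function theorem. Finally, (7) gives $p(0^k)=p(1,0^k)+kp(1,0^{k-1})$, which means that $\Phi=xF_1$. □

For a subcritical splitting, (8) would be the equation for the generating function of the total number of solids. In the supercritical case we have selected its other branch, which has $\Phi'(1)<0$.

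COROLLARY 4. *Bounded rules that generate the same partition structure have the same index. A rule is balanced with ratio $\rho$ if and only if $\Phi(x)=x^{-\rho}$.*

PROOF. The partition structure determines (1) for large arguments, and hence determines its continuation. The function $x^{-\rho}$ solves (8) exactly when $\mathbb E\,x^{L-\rho(N-1)}=1$ for $x$ near $1$. This holds if and only if $L-\rho(N-1)$ has zero mean and zero variance. □

**4. Gibbs partitions.** We first recall the Poisson–Kingman construction [16]. Let $\Lambda$ be an infinite measure on $(0,\infty)$ with $\int\min(1,y)\Lambda(dy)<\infty$. Suppose that the sum of the points of a Poisson process with intensity $\Lambda$ has a density $f$ which is continuous and positive on $(0,\infty)$. Set $f=0$ elsewhere. Condition the points to have sum $t$, divide them by $t$, and let $t$ be the value of a random variable $T>0$ with an arbitrary law $\pi$. The resulting paintbox satisfies, for measurable $H\ge0$,

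$$\mathbb E\Bigl[\sum_{\text{distinct}}H(TP_{j_1},\dots,TP_{j_k})\Bigm|T=t\Bigr]=\int H(\mathbf y)\,\frac{f(t-y_1-\dots-y_k)}{f(t)}\prod_a\Lambda(dy_a).\tag{11}$$

We use the following description from [6, Theorem 12]. Every Gibbs partition other than the partition into singletons has a *type* $a\in[-\infty,1)$.

- If $a\le0$, it is a mixture of partitions with finitely many blocks, Ewens partitions, and the partition into singletons.
- If $0<a<1$, it is a mixture of a Poisson–Kingman partition with $\Lambda(dy)=y^{-1-a}dy$, the one-block partition, and the partition into singletons.

For finite and Ewens paintboxes, $G_s<\infty$ a.s. for all $s>0$. For the Poisson–Kingman component of type $a$, we have $G_s<\infty$ a.s. if $s>a$, and $G_s=\infty$ a.s. otherwise.

LEMMA 5. *If the partition generated by a bounded rule is Gibbs, then its type is $\alpha$, $N\ge1$ a.s., and*

$$F_n=\mathcal D_nF_{n+1},\qquad\text{where }\ \mathcal D_n=1-\frac{\alpha x}{n-\alpha}\,\frac d{dx},\quad n=1,2,\dots.\tag{12}$$

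PROOF. The singleton component is absent because $\sum_jP_j=1$. By Lemmas 1 and 2 the type is $\alpha$.

Suppose that $\mathbb P[N=0]>0$. As $\mathbb P[N\ge2]>0$, the paintbox would then be finite with at least two terms with positive probability. This is impossible for a positive type, so $N\ge1$ a.s. The crumbs of each generation thus have a positive total size, which tends to zero. Hence $P$ is infinite, and the one-block component is also absent.

Now (11) and the Dirichlet integral show that, when all $s_a>\alpha$, the quotient $p(\mathbf s)/\prod_a\Gamma(s_a-\alpha)$ depends only on $k$ and $s_1+\dots+s_k$. Therefore

$$(s-\alpha)\,p(s,s'+1,\mathbf s)=(s'-\alpha)\,p(s+1,s',\mathbf s).\tag{13}$$

By Lemma 1 this identity continues to $s=n$, $s'=0$, $\mathbf s=0^k$, where it reads

$$(n-\alpha)\,p(n,1,0^k)=-\alpha\,p(n+1,0^{k+1}).$$

Substitute this into the addition rule

$$p(n,0^k)=p(n+1,0^k)+p(n,1,0^k)+k\,p(n,1,0^{k-1})$$

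and take generating functions to obtain (12). □

The following lemma is the heart of the argument.

LEMMA 6. *If $N\ge1$ a.s. and (12) holds, then $\Phi$ is a power of $x$.*

PROOF. Take a finite Galois extension of $\mathbb C(x)$ containing $\Phi$, and regard it as the field of meromorphic functions on a compact Riemann surface. By (9) the field contains every $F_n$, and $F_n\ne0$ because $F_n(1)=p(n)>0$.

The functions $A_n$ and $1-B_n$ are linear combinations of a finite set of monomials $x^i\Phi^j$, and this set does not depend on $n$. The number of poles of $F_n$, counted with multiplicity, is therefore bounded uniformly in $n$. A nonzero meromorphic function has as many zeros as poles. So there is an integer $C$ with the following property.

(A) At every point, the order of $F_n$ lies in $[-C,C]$. So does the order of every nonzero difference $F_n-\sigma F_n$ with $\sigma$ in the Galois group.

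Fix a point $\mathfrak p$ at which $x=x_0\notin\{0,\infty\}$. Choose a local parameter $\tau$ with $x=x_0+\tau^e$, where $e$ is the ramification index. Since $x_0\ne0$ and $\frac d{dx}\tau^v=\frac ve\tau^{v-e}$, we have a second property.

(B) If $H$ has order $v\ne0$ at $\mathfrak p$, then $\mathcal D_nH$ has order exactly $v-e$.

We use these properties three times. Put $m=2C+2$.

*No poles.* If $F_m$ had a pole at $\mathfrak p$, then by (12) and (B) the order of $F_1$ would be less than $-C$. This contradicts (A).

*No branching.* Let $\sigma$ be the Galois automorphism that fixes $\mathfrak p$ and multiplies $\tau$ by $\exp(2\pi\mathrm i/e)$. The differences $H_n=F_n-\sigma F_n$ also satisfy (12). Their expansions at $\mathfrak p$ contain no exponent divisible by $e$. If $H_m\ne0$, then (B) applies $m-1$ times, and $H_1$ has order at most $C-(m-1)<-C$. Hence $H_m=0$.

Thus $F_m$ is a holomorphic function of $x$ near $\mathfrak p$. By (12), so are $F_1$ and $\Phi=xF_1$.

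*No zeros.* Suppose that $\Phi(\mathfrak p)=0$. Since $N\ge1$, formula (9) gives $A_n(\mathfrak p)=0$ and

$$B_n(\mathfrak p)=\mathbb E[x_0^LX_1^n;\,N=1]\to\mathbb P[N=1,\ X_1=1]<1\qquad\text{as }n\to\infty.$$

Here we used that $X_1=1$ forces $L=0$. It follows that $F_n$ has a positive order $v_n$ at $\mathfrak p$ for all large $n$. By (B), $v_{n+1}=v_n+e$ for these $n$, which contradicts (A).

We have shown that every branch of $\Phi$ is holomorphic and nonzero at every point of $\mathbb C\setminus\{0\}$. Being algebraic, $\Phi$ is then a rational function of $x^{1/q}$ for some $q$, with no zeros or poles other than $0$ and $\infty$. It is therefore a monomial. □

THEOREM 7. *Suppose that a bounded splitting rule generates a Gibbs partition. Then the rule is balanced, with a positive rational ratio $\rho$. The partition is the Ewens–Pitman partition with parameters $(\alpha,\rho\alpha)$, where $\alpha$ is the Malthusian exponent.*

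PROOF. By Lemmas 5 and 6, $\Phi=x^{-\rho}$ with $\rho=-p(0)>0$. By Corollary 4, $L=\rho(N-1)$ a.s., so $\rho$ is rational.

Now (9) gives $F_n=p(n)x^{-\rho-1}$, and (12) becomes

$$p(n+1)=\frac{n-\alpha}{n+\rho\alpha}\,p(n).$$

Hence $p(n)$ agrees with (2) for $\theta=\rho\alpha$ and all $n$.

By (13), $p(n_1,\dots,n_k)=V_{n,k}\prod_a(1-\alpha)_{(n_a-1)\uparrow}$, and (7) reads

$$V_{n+1,k+1}=V_{n,k}-(n-k\alpha)V_{n+1,k}.$$

The column $V_{n,1}$ thus determines the whole array, which must coincide with the array in (2). □

For example, no bounded rule generates a proper mixture of the partitions (2) over $\theta$. Nor does any generate the normalized generalized gamma partition, or the partition induced by a Brownian bridge conditioned on its local time at zero.

**5. Poisson–Kingman partitions.** For a general Lévy measure there is no identity like (13). We work instead with the joint law of $P$ and $T$. The first step is to identify $T$. Put

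$$Z(s)=\int_{(0,1]}y^s\Lambda(dy).$$

LEMMA 8. *Suppose that a bounded rule generates a Poisson–Kingman partition. Then $Z(s)<\infty$ exactly when $s>\alpha$, and $M=cT^{-\alpha}$ a.s. for a constant $c>0$. The density $f$ is infinitely differentiable on $\mathbb R$, with bounded derivatives.*

PROOF. Let $G_s^*$ be the part of $G_s$ that comes from the terms $P_j\le1/3$, so that $0\le G_s-G_s^*\le3$. By (11), $\mathbb E[G_s^*\mid T=t]$ is finite if and only if $Z(s)$ is. Lemmas 1 and 2 then give $Z(s)<\infty$ for $s>\alpha$ and $Z(\alpha)=\infty$.

As $s\downarrow\alpha$, the measure $y^s\Lambda(dy)/Z(s)$ concentrates at zero. Since $f$ is continuous on $[t/3,t]$, formula (11) yields

$$\mathbb E[G_s^*\mid T=t]\sim t^{-\alpha}Z(s),\qquad\mathbb E[(G_s^*)^2\mid T=t]\sim t^{-2\alpha}Z(s)^2.$$

Hence $G_s/Z(s)\to T^{-\alpha}$ in probability. Comparison with Lemma 2 shows that $(s-\alpha)Z(s)$ has a finite positive limit $c'$ and that $\kappa M=c'T^{-\alpha}$.

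By Karamata's Tauberian theorem [1, Theorem 1.7.1],

$$\int_{[r,1]}y^\alpha\Lambda(dy)\sim c'\log(1/r)\qquad\text{as }r\downarrow0.$$

For fixed $\delta>0$ and small $r$, the measure $y^\alpha\Lambda(dy)$ therefore gives mass at least $1$ to $[r^{1+\delta},r]$. Consequently $\int_{(0,r]}y^2\Lambda(dy)\ge r^{(1+\delta)(2-\alpha)}$. Choose $\delta$ so that the exponent is less than $2$. As in Orey [13], the Fourier transform of $f$ is then $O(\exp(-c''|v|^{\delta'}))$ for some $c'',\delta'>0$. This proves the smoothness. □

The next lemma says that a balanced rule acts, at $s=0$, as a first-order differential operator in $M$.

LEMMA 9. *Let the rule be balanced. There is a function $b(s)$ with the following property. For every integer $r\ge1$ and every $g\in C_c^\infty(0,\infty)$, the function $s\mapsto\mathbb E[g(M)G_rG_s]$ continues meromorphically to $\operatorname{Re}s>0$, without poles in $(0,\alpha)$. As $s\downarrow0$,*

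$$\mathbb E[g(M)G_rG_s]=p(s)\,\mathbb E[g(M)G_r]+b(s)\,\mathbb E[Mg'(M)G_r]+o(1+|b(s)|).\tag{14}$$

PROOF. Fix $r\ge2$. For $\omega=(u,v)\in\mathbb R^2$ and $x>0$, write

$$x\omega=(x^\alpha u,\,x^rv),\qquad|\omega|=|u|+|v|^{\alpha/r}.$$

Then $|x\omega|=x^\alpha|\omega|$, and $|v|\le|\omega|^2$ when $|\omega|\le1$. Put $\mathcal E=\exp(\mathrm iuM+\mathrm ivG_r)$ and

$$\Psi(\omega)=\mathbb E\mathcal E,\qquad\dot\Psi(\omega)=\mathbb E[\mathrm iuM\mathcal E],\qquad\Gamma_s(\omega)=\mathbb E[\mathcal EG_s]\quad(s>\alpha).$$

Define the random function

$$\Pi=e^{\mathrm iv\sum_jY_j^r}\prod_i\Psi(X_i\omega).$$

For a function $\Delta$, let $\Pi_i[\Delta]$ be the same product with the factor $\Psi(X_i\omega)$ replaced by $\Delta(X_i\omega)$. Set

$$R_s\Delta=\mathbb E\sum_iX_i^s\,\Pi_i[\Delta].$$

The first split gives

$$\Psi=\mathbb E\Pi,\qquad\dot\Psi=\mathbb E\sum_i\Pi_i[\dot\Psi],\qquad\Gamma_s=\mathbb E\Bigl[\Pi\sum_jY_j^s\Bigr]+R_s\Gamma_s.\tag{18}$$

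Consider the Banach space of continuous functions with finite norm $\|\Delta\|=\sup_{\omega\ne0}|\Delta(\omega)|/|\omega|^2$. Since $|\Psi|\le1$, the operator $R_s$ acts on this space with norm at most $\psi(2\alpha)<1$ whenever $\operatorname{Re}s>0$, and it depends analytically on $s$. The random functions

$$\Pi^\circ=\Pi-1-\mathrm iu\sum_iX_i^\alpha,\qquad\Pi_i^\circ=\Pi_i[\dot\Psi]-\mathrm iuX_i^\alpha$$

have norms bounded by a constant, because $\mathbb EM=1$, $\mathbb EM^2<\infty$ and $N$ is bounded.

For $s>\alpha$, put $b(s)=\mathbb E[MG_s]-p(s)$ and write

$$\Gamma_s=p(s)\Psi+b(s)\dot\Psi+\Delta_s.\tag{19}$$

The constant and linear terms at $\omega=0$ cancel in $\Delta_s$, so $\|\Delta_s\|<\infty$. Let

$$\eta_s=\sum_jY_j^s+p(s)\Bigl(\sum_iX_i^s-1\Bigr).$$

By (18),

$$(1-R_s)\Delta_s=\mathbb E[\eta_s\Pi]-b(s)\,\mathbb E\sum_i(1-X_i^s)\,\Pi_i[\dot\Psi].$$

The left side is $O(|\omega|^2)$, so the constant and linear terms on the right vanish. It follows that

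$$b(s)=\frac{\mathbb E[\eta_s\sum_iX_i^\alpha]}{1-\psi(s+\alpha)},\qquad\Delta_s=(1-R_s)^{-1}\Bigl(\mathbb E[\eta_s\Pi^\circ]-b(s)\,\mathbb E\sum_i(1-X_i^s)\Pi_i^\circ\Bigr).$$

These formulas continue $b$ and $\Delta_s$ to $\operatorname{Re}s>0$, with poles only at those of $p$.

Let $s\downarrow0$. Then $\sum_i(1-X_i^s)\to0$ boundedly. Because the rule is balanced, also $\eta_s\to L-\rho(N-1)=0$ boundedly. Hence $\|\Delta_s\|=o(1+|b(s)|)$.

To finish, integrate (19) against the Fourier transform of $g(m)\zeta(y)$, where $\zeta\in C_c^\infty(\mathbb R)$ and $\zeta(y)=y$ on $[0,1]$. This gives (14) for $r\ge2$. Taking $\zeta=1$ on $[0,1]$ instead gives (14) for $r=1$, since $G_1=1$. □

THEOREM 10. *Suppose that a balanced splitting rule with ratio $\rho$ generates a Poisson–Kingman partition. Then this is the Ewens–Pitman partition with parameters $(\alpha,\rho\alpha)$. In particular, the conclusion holds for every rule with fixed finite numbers of crumbs and solids.*

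PROOF. By Lemma 8 we may write (14) with test functions $g(T)$. The factor $Mg'(M)$ then becomes $-\alpha^{-1}Tg'(T)$. We shall compute the left side of (14) a second time, using (11).

Put $h(dt)=\pi(dt)/f(t)$ and

$$K_s(t)=\int y^s\bigl(f(t-y)-f(t)1(y\le1)\bigr)\Lambda(dy).$$

By Lemma 8, $K_s(t)$ is analytic in $\operatorname{Re}s>\alpha-1$, smooth in $t$, and zero for $t\le0$. For $s>\alpha$, formula (11) gives

$$\mathbb E[g(T)G_s]=\int g(t)\,t^{-s}\,(K_s+Z(s)f)(t)\,h(dt),\tag{20}$$

$$\mathbb E[g(T)G_rG_s]=\mathbb E[g(T)G_{r+s}]+\iint g(t)\,t^{-s}(y/t)^r\,(K_s+Z(s)f)(t-y)\,\Lambda(dy)\,h(dt).\tag{21}$$

Choose $g\ge0$ with $\mathbb Eg(T)>0$. Then (20) and Lemma 9 continue $Z$ meromorphically to $\operatorname{Re}s>0$, without poles in $(0,\alpha)$. Both formulas remain valid there for all $g$.

Along some sequence $s\downarrow0$,

$$\frac{(1,\ -b(s)/\alpha,\ Z(s))}{1+|b(s)|+|Z(s)|}\to(\varepsilon,\beta,z)\ne(0,0,0).$$

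Define a smooth function on $(0,\infty)$ and a measure on $\{0<y<t\}$ by

$$U=\varepsilon\,(K_0/f+\rho)+z,\qquad\mathsf m(dt,dy)=f(t-y)\,\Lambda(dy)\,h(dt).$$

Equate (20) and (21) with (14), divide by $1+|b(s)|+|Z(s)|$, and pass to the limit. Since $p(0)=-\rho$, we obtain

$$\int gU\,d\pi=\beta\int tg'(t)\,\pi(dt),\tag{22}$$

$$\int g(t)\zeta(y/t)\,\bigl(U(t-y)+\varepsilon\bigr)\,d\mathsf m=\beta\int tg'(t)\zeta(y/t)\,d\mathsf m,\tag{23}$$

at first for $\zeta(x)=x^r$ with $r\ge1$. The function $Uf$ is bounded on bounded sets, and $y\Lambda(dy)$ is finite near zero. So uniform polynomial approximation of $\zeta(x)/x$ extends (23) to every $\zeta\in C_c^\infty(0,1)$.

Suppose that $\beta=0$. Then (22) gives $U(t)=0$ for $t\in\operatorname{supp}\pi$. For such $t$, (23) gives $U(t-y)=-\varepsilon$ for all $y\in\operatorname{supp}\Lambda\cap(0,t)$. Letting $y\to0$ we get $\varepsilon=0$. Then $U\equiv z$, and so $z=0$ as well. This contradiction shows that $\beta\ne0$.

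Now (22) is a first-order linear differential equation for $\pi$ with smooth coefficients. Hence $\pi$ and $h$ have smooth densities, strictly positive on $(0,\infty)$. In terms of the function

$$w(t)=\frac{U(t)}\beta+\frac{tf'(t)}{f(t)},$$

the equation reads $1+th'(t)/h(t)=-w(t)$.

The operator $t\partial_t+y\partial_y$ annihilates $\zeta(y/t)$. Therefore (23) says that, as distributions on $\{0<y<t\}$,

$$-\partial_t(t\,\mathsf m)-\partial_y(y\,\mathsf m)=\beta^{-1}\bigl(U(t-y)+\varepsilon\bigr)\,\mathsf m.$$

Expand the derivatives, use the equation for $h$, and cancel $h(t)f(t-y)$. For every $t>0$ we find

$$-\partial_y(y\Lambda)=\bigl(\varepsilon/\beta+w(t-y)-w(t)\bigr)\Lambda\qquad\text{on }(0,t).\tag{24}$$

Since $\Lambda$ has mass near zero, (24) shows that it has a smooth, strictly positive density. The difference $w(t-y)-w(t)$ must then be independent of $t$, so $w$ is affine. Solving (24) gives

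$$\Lambda(dy)=c_1\,y^{-1-\varepsilon/\beta}e^{-c_2y}\,dy,$$

and $\varepsilon/\beta=\alpha$ by Lemma 8.

In (11) the exponential factors combine into a function of $y_1+\dots+y_k$. The Dirichlet integral then shows that the partition is Gibbs, and Theorem 7 applies. □

**6. Splittings of the Ewens–Pitman partition.** We need three known facts about $\mathrm{PD}(\alpha,\theta)$; see [15, Chapters 3 and 4] and [17, Proposition 21].

(a) The $k$-tuples of distinct terms have intensity

$$\text{const}\cdot\prod_ay_a^{-1-\alpha}\Bigl(1-\sum_ay_a\Bigr)^{\theta+k\alpha-1}d\mathbf y.$$

Under the corresponding Palm measure, the remaining terms, normalized, have law $\mathrm{PD}(\alpha,\theta+k\alpha)$ independently of $\mathbf y$. The same holds after removal of the first $k$ terms in size-biased order.

(b) Let $\theta_i>0$. Scale independent $\mathrm{PD}(\alpha,\theta_i)$ paintboxes by an independent Dirichlet$(\theta_1,\dots,\theta_n)$ vector. Their union has law $\mathrm{PD}(\alpha,\sum_i\theta_i)$.

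(c) The diversity $D(P)=\Gamma(1-\alpha)\lim_{x\downarrow0}x^\alpha\#\{j:P_j\ge x\}$ exists a.s., and

$$\mathbb ED^q=\frac{\Gamma(\theta+1)\,\Gamma(\theta/\alpha+q+1)}{\Gamma(\theta/\alpha+1)\,\Gamma(\theta+q\alpha+1)}\asymp\frac{q!}{\Gamma(q\alpha+1)}\,q^{\theta(1/\alpha-1)}\qquad\text{as }q\to\infty.$$

From (a) we get two estimates as $\delta\downarrow0$, with $\epsilon>0$ fixed:

$$\mathbb P\bigl[\max_jP_j\ge1-\delta\bigr]\asymp\delta^{\theta+\alpha},\tag{25}$$

$$\mathbb P\bigl[\text{some }k\text{ terms, each at least }\epsilon,\text{ have sum at least }1-\delta\bigr]=O(\delta^{\theta+k\alpha}).\tag{26}$$

6.1. *Rational parameters.* The next result requires no moment condition on $N$ or $L$.

THEOREM 11. *Let $0<\alpha<1$ and $\theta>-\alpha$. The Ewens–Pitman partition with these parameters is generated by a finite splitting rule if and only if $\theta/\alpha$ is a positive rational number. Every finite rule that generates it satisfies (3).*

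PROOF. Let $\theta/\alpha=l/d$ with positive integers $l$ and $d$. Take the first $l$ size-biased terms as solids. By (a), the normalized remainder is $\mathrm{PD}(\alpha,(d+1)\theta)$. By (b), it splits into $d+1$ independent copies of $\mathrm{PD}(\alpha,\theta)$ with Dirichlet weights. This is a representation of the form (5), which proves sufficiency.

Conversely, let a finite rule generate $\mathrm{PD}(\alpha,\theta)$. The paintbox is infinite, so $N\ge1$ a.s. Fix a pair $(n,l)$ taken by $(N,L)$ with positive probability. Choose $\epsilon>0$ so that the event

$$E=\{N=n,\ L=l,\ \text{all pieces have size at least }\epsilon\}$$

has positive probability. On $E$, put $x_i=X_i/\sum_jX_j\ge\epsilon$ and $Q=\bigcup_ix_iP^{(i)}$.

The solids of the first split form an $l$-tuple of distinct terms of $P$, and $Q$ is the normalized remainder. The intensity in (a) is finite on $\{\text{all }y_a\ge\epsilon\}$. Hence there is a constant $C$ such that, for all measurable $H\ge0$,

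$$\mathbb E[H(Q);E]\le C\,\mathbb EH(P'),\qquad P'\sim\mathrm{PD}(\alpha,\theta'),\quad\theta'=\theta+l\alpha.\tag{27}$$

We apply (27) twice.

First, suppose that each $P^{(i)}$ has a term at least $1-\delta$. Then $Q$ has $n$ terms, each at least $\epsilon/2$, with sum at least $1-\delta$. By (25)–(27), $\delta^{n(\theta+\alpha)}=O(\delta^{\theta'+n\alpha})$. Thus $n\theta\ge\theta'$.

Second, $D(Q)=\sum_ix_i^\alpha D(P^{(i)})$. Expand the $q$th power, and keep the terms whose exponents satisfy $|q_i-qx_i|\le n\sqrt q$. There are at least $cq^{(n-1)/2}$ such terms. For each of them, Stirling's formula gives

$$\prod_i\frac{x_i^{\alpha q_i}}{\Gamma(\alpha q_i+1)}\ge\frac{c\,q^{-(n-1)/2}}{\Gamma(\alpha q+1)},$$

where $c>0$ is uniform on $E$. By (c),

$$\mathbb E[D(Q)^q;E]\ge c'\,\frac{q!}{\Gamma(q\alpha+1)}\,q^{n\theta(1/\alpha-1)}$$

for large $q$. Comparing with (27) and (c), we get $n\theta\le\theta'$.

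Hence $n\theta=\theta+l\alpha$, which is (3). Since $\mathbb P[N\ge2]>0$, the number $\theta/\alpha$ is rational and nonnegative. It is not zero, because $L=0$ a.s. would contradict (4). □

6.2. *Dirichlet splittings.* We can now decide every Dirichlet case.

THEOREM 12. *Let $N\ge2$ and $L\ge1$ be fixed, and let the pieces have a Dirichlet distribution with positive parameters $\gamma_1,\dots,\gamma_N$ for the crumbs and $\beta_1,\dots,\beta_L$ for the solids. The partition is Gibbs or Poisson–Kingman if and only if, for some $0<\alpha<1$,*

$$L=1,\qquad\beta_1=1-\alpha,\qquad\gamma_1=\dots=\gamma_N=\frac\alpha{N-1}.$$

PROOF. Sufficiency is [7, Proposition 8]. For necessity, Theorems 7 and 10 show that $P$ has law $\mathrm{PD}(\alpha,\theta)$, where $\alpha$ is the Malthusian exponent and $N\theta=\theta+L\alpha$.

Fix $i$ and a small $\epsilon>0$. Consider the event that $X_i\le\delta$, all other pieces are at least $\epsilon$, and each of the other $N-1$ crumbs contains a term of relative size at least $1-\delta$. By (25), its probability is of order $\delta^{\gamma_i+(N-1)(\theta+\alpha)}$. On this event $P$ has $L+N-1$ terms, each at least $\epsilon/2$, with sum at least $1-2\delta$. By (26),

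$$\gamma_i\ge\theta+L\alpha-(N-1)\theta=\theta.$$

Let $A$ be the sum of all the Dirichlet parameters. As $s\to\infty$ we have $\psi(s)\to0$, so

$$p(s)\sim\varphi(s)\asymp s^{\max_j\beta_j-A}.$$

On the other hand, (2) gives $p(n)\asymp n^{-\theta-\alpha}$. Therefore

$$\theta+\alpha=A-\max_j\beta_j\ge\sum_i\gamma_i\ge N\theta=\theta+L\alpha.$$

This forces $L=1$ and $\gamma_i=\theta=\alpha/(N-1)$ for all $i$. Finally,

$$1=\psi(\alpha)=N\,\frac{\Gamma(A)\,\Gamma(\theta+\alpha)}{\Gamma(\theta)\,\Gamma(A+\alpha)}.$$

The right side is strictly decreasing in $A$ and equals $1$ at $A=1+\theta$. Hence $\beta_1=1+\theta-N\theta=1-\alpha$. □

In particular, the partition structures of [7, Lemma 7] lie outside the entire Gibbs and Poisson–Kingman classes. They include the one induced by the random Cantor set with two uniform cuts.

**7. Unbounded splittings.** The rationality condition depends on the finiteness of the split. Given any $\theta>0$, choose $l$ with $l\alpha>\theta$ and remove $l$ size-biased terms from $\mathrm{PD}(\alpha,\theta)$. By (a) and (b), the remainder splits into two copies of $\mathrm{PD}(\alpha,\theta)$ and one $\mathrm{PD}(\alpha,l\alpha-\theta)$ paintbox. Declare the removed terms and all terms of the last paintbox to be solids. This gives a rule with two crumbs and infinitely many solids which generates (2), whether or not $\theta/\alpha$ is rational.

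Three questions are not settled here. We do not know whether a finite but unbounded rule can generate a Gibbs partition other than (2); the degree bound in Lemma 6 is then unavailable. We do not know whether Theorem 10 holds for bounded rules that are not balanced. Finally, our arguments do not determine which regenerative partition structures in the sense of [5] come from bounded supercritical rules.

## REFERENCES

[1] BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] DE BLASI, P., FAVARO, S., LIJOI, A., MENA, R. H., PRÜNSTER, I. and RUGGIERO, M. (2015). Are Gibbs-type priors the most natural generalization of the Dirichlet process? *IEEE Trans. Pattern Anal. Mach. Intell.* **37** 212–229.

[3] DONG, R., GOLDSCHMIDT, C. and MARTIN, J. B. (2006). Coagulation–fragmentation duality, Poisson–Dirichlet distributions and random recursive trees. *Ann. Appl. Probab.* **16** 1733–1750.

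[4] FLAJOLET, P. (1987). Analytic models and ambiguity of context-free languages. *Theoret. Comput. Sci.* **49** 283–309.

[5] GNEDIN, A. and PITMAN, J. (2005). Regenerative composition structures. *Ann. Probab.* **33** 445–479.

[6] GNEDIN, A. and PITMAN, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* **138** 5674–5685.

[7] GNEDIN, A. V. and YAKUBOVICH, YU. (2006). Recursive partition structures. *Ann. Probab.* **34** 2203–2218.

[8] HAMBLY, B. M. and LAPIDUS, M. L. (2006). Random fractal strings: their zeta functions, complex dimensions and spectral asymptotics. *Trans. Amer. Math. Soc.* **358** 285–314.

[9] HO, M.-W., JAMES, L. F. and LAU, J. W. (2021). Gibbs partitions, Riemann–Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators. *J. Appl. Probab.* **58** 314–334.

[10] IKSANOV, A., KOLESKO, K. and MEINERS, M. (2024). Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes. *Ann. Probab.* **52** 1538–1606.

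[11] KEROV, S. (2006). Coherent random allocations, and the Ewens–Pitman formula. *J. Math. Sci.* **138** 5699–5710.

[12] KINGMAN, J. F. C. (1978). The representation of partition structures. *J. London Math. Soc.* **18** 374–380.

[13] OREY, S. (1968). On continuity properties of infinitely divisible distribution functions. *Ann. Math. Statist.* **39** 936–937.

[14] PITMAN, J. (1996). Random discrete distributions invariant under size-biased permutation. *Adv. in Appl. Probab.* **28** 525–539.

[15] PITMAN, J. (2006). *Combinatorial Stochastic Processes. Lecture Notes in Math.* **1875**. Springer, Berlin.

[16] PITMAN, J. (2003). Poisson–Kingman partitions. In *Science and Statistics: A Festschrift for Terry Speed* 1–34. IMS, Beachwood, OH.

[17] PITMAN, J. and YOR, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.
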